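\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,url,amsthm}

\title[A short proof of the pseudo-Siggers theorem]{A short proof of the pseudo-Siggers theorem for $\omega$-categorical cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\tuple}[1]{\mathbf{#1}}
\newcommand{\clone}[1]{\mathcal{#1}}
\newcommand{\relstr}[1]{\mathbb{#1}}
\newcommand{\trivclone}{\clone{P}}

\begin{document}

\begin{abstract}
Barto and Pinsker proved that an $\omega$-categorical core has polymorphisms satisfying $\alpha s(x,y,x,z,y,z) \approx \beta s(y,x,z,x,z,y)$ if and only if no stabilizer of its polymorphism clone has a homomorphism to the clone of projections, and that it does not matter whether such homomorphisms are required to be continuous. We give a short proof which starts from the definitions.

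We show that every invariant graph with a triangle and without a pseudoloop contains a triangle on which, for each polymorphism, the orbit of the value determines one of the arguments. Composing polymorphisms then yields the clone homomorphism. No structure theory of graphs or of finite algebras is needed.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Constraint Satisfaction Problem (CSP) of a relational structure $\relstr{A}$ asks whether a given conjunction of atomic formulas is satisfiable in $\relstr{A}$. For $\omega$-categorical $\relstr{A}$, its complexity is governed by the polymorphism clone $\Pol(\relstr{A})$~\cite{BN06}. This article concerns the theorem of Barto and Pinsker which expresses the standard criterion for hardness in this setting by means of one identity. Definitions are collected in Section~\ref{sect:notation}. Structures are finite or countably infinite throughout.

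\subsection{The result}

Let $\trivclone$ be the clone of projections on $\{0,1\}$. An $\omega$-categorical core $\relstr{A}$ primitively positively interprets all finite structures with parameters precisely when some stabilizer $\Pol(\relstr{A},c_1,\ldots,c_n)$ has a continuous clone homomorphism to $\trivclone$~\cite{TopoBirk}. The infinite domain tractability conjecture of Bodirsky and Pinsker (see~\cite{BPP21}) predicts that, for cores of reducts of finitely bounded homogeneous structures, the CSP is in P in all other cases. These cases are described by the following theorem, of which we give a new proof.

\begin{theorem}[Barto and Pinsker~\cite{BP16,BP20}]\label{thm:main}
For an $\omega$-categorical core $\relstr{A}$, the following are equivalent.
\begin{itemize}
\item[(i)] No stabilizer $\Pol(\relstr{A},c_1,\ldots,c_n)$ has a continuous clone homomorphism to $\trivclone$.
\item[(ii)] No stabilizer $\Pol(\relstr{A},c_1,\ldots,c_n)$ has a clone homomorphism to $\trivclone$.
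\item[(iii)] $\relstr{A}$ has a \emph{pseudo-Siggers} polymorphism: there are a $6$-ary $s\in\Pol(\relstr{A})$ and unary $\alpha,\beta\in\Pol(\relstr{A})$ with
\[
\alpha s(x,y,x,z,y,z) \approx \beta s(y,x,z,x,z,y).
\]
\end{itemize}
\end{theorem}

\subsection{Earlier proofs}

The difficult implication is from (i) to (iii). For finite structures it is due to Siggers~\cite{Sig10}, who derived it from Bulatov's version~\cite{B05} of the Hell--Ne\v{s}et\v{r}il theorem~\cite{HN90}. Other approaches to the finite case include an algebraic one by Ol\v{s}\'ak~\cite{Olsak} and a topological one by Meyer and Opr\v{s}al~\cite{MO25}.

The proof in~\cite{BP16,BP20} follows Bulatov's route. It factors an invariant graph until no two triangles share an edge, and uses Bulatov's description of the homomorphic images of powers of the triangle $\relstr{K}_3$ in such graphs. A separate argument bounds the powers that can occur. The largest power is then shown to be definable with parameters, and $\relstr{K}_3$ is interpreted in it. Barto, Bodor, Kozik, Mottet and Pinsker~\cite{BBKMP} obtained the implication from a more general theorem on non-bipartite graphs, which rests on their analysis of finite smooth digraphs.

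Gillibert, Jonu\v{s}as and Pinsker~\cite{GJP19} raised the prospect of a simple proof. They gave an elementary derivation of an identity similar to the one in (iii), but under stronger hypotheses than (i), such as the local satisfaction of a fixed system of Taylor identities.

\subsection{Outline and proof strategy}

Like Barto and Pinsker, we study an invariant graph which has a triangle but no edge inside an orbit. However, we do not determine its structure. In Section~\ref{sect:loop} we prove only that, on a suitable triangle, one argument of each polymorphism can be read off from the orbit of its value. In Section~\ref{sect:main} we show that this already gives a continuous clone homomorphism from a stabilizer to $\trivclone$, and deduce Theorem~\ref{thm:main}. Quotient graphs, Bulatov's results, the bound on powers of $\relstr{K}_3$, and the correspondence between interpretations and clones all drop out. Section~\ref{sect:disc} records two by-products.

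Several ingredients are borrowed. The relation $S$ in Section~\ref{sect:loop} and the case $m=1$ of Step~2 are adapted from the proof of~\cite[Lemma~3.5]{BP16}, where they serve to bound the powers of $\relstr{K}_3$. Passing to a minimal graph and halving a path are devices from~\cite{B05,BP16}. Lemma~\ref{lem:hom} is a version for cores of Taylor's composition argument~\cite{T77}; see also~\cite{BKOPP} for the relation between identities of height~$1$ and clone homomorphisms in cores. The remaining parts of Section~\ref{sect:main} are the routine steps of~\cite[Section~4]{BP16}, which we reprove for completeness. The new point is Step~3 in Section~\ref{sect:loop}, which applies $S$ directly to the values of a polymorphism. Together with Lemma~\ref{lem:hom}, it replaces the structural analysis.

\section{Definitions and Notation}\label{sect:notation}

\subsection{Clones}
A \emph{polymorphism} of $\relstr{A}$ is an operation $A^n\to A$, for some $n\geq 1$, which preserves all relations of $\relstr{A}$. Operations act on tuples componentwise. The polymorphisms form the clone $\Pol(\relstr{A})$, which is closed under pointwise limits. The \emph{stabilizer} $\Pol(\relstr{A},c_1,\ldots,c_n)$ consists of those $f\in\Pol(\relstr{A})$ with $f(c_i,\ldots,c_i)=c_i$ for all $i$. A \emph{clone homomorphism} is a map between clones which preserves arities, projections and composition. Continuity refers to the topology of pointwise convergence.

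\subsection{Cores and orbits}
We use the usual descriptions of $\omega$-categoricity and of cores (cf.~\cite[Section~2]{BP16}). The structure $\relstr{A}$ is \emph{$\omega$-categorical} if $\Aut(\relstr{A})$ has finitely many orbits on $A^k$ for each $k$. It is then a \emph{core} if, on each finite set, every endomorphism agrees with some automorphism. \emph{Until the end of Section~\ref{sect:main}, $\relstr{A}$ is a fixed $\omega$-categorical core.}

We write $O(a)$ for the orbit of a tuple $a$, and $a\sim b$ if $O(a)=O(b)$. For $f\in\Pol(\relstr{A})$ and $\gamma_1,\ldots,\gamma_n\in\Aut(\relstr{A})$, the map $x\mapsto f(\gamma_1x,\ldots,\gamma_nx)$ is an endomorphism. Therefore
\begin{equation}\label{eq:core}
a_1,\ldots,a_n\in O(a)\quad\Longrightarrow\quad f(a_1,\ldots,a_n)\in O(a).
\end{equation}

\subsection{Invariant relations}
A relation on $A^k$ is \emph{invariant} if it is preserved by all polymorphisms of $\relstr{A}$. By~\eqref{eq:core}, orbits are invariant. Invariant relations are unions of orbits, so $A^k$ carries only finitely many of each arity. A relation defined from invariant ones by a \emph{primitive positive (pp-)} formula, that is, by conjunction and existential quantification, is clearly invariant again.

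\subsection{Graphs}
A \emph{graph} on $A^k$ is a symmetric binary relation $R$ on $A^k$. A \emph{triangle} consists of vertices $a,b,c$ with $R(a,b)$, $R(b,c)$ and $R(c,a)$. A \emph{pseudoloop} is an edge $(a,b)$ with $a\sim b$. In the absence of pseudoloops, the three vertices of a triangle are distinct. We write $N(U)$ for the set of vertices with a neighbor in $U$, and $N(u)$ for $N(\{u\})$. If $R$ and $U$ are invariant, then so is $N(U)$.

\section{The Pseudoloop Lemma}\label{sect:loop}

\begin{definition}
Let $K\subseteq A^k$ and let $f\in\Pol(\relstr{A})$ be $n$-ary. A coordinate $i\in\{1,\ldots,n\}$ of $f$ is \emph{visible on $K$} if, for all $\tuple{z},\tuple{z}'\in K^n$,
\[
f(\tuple{z})\sim f(\tuple{z}')\quad\Longrightarrow\quad z_i=z'_i.
\]
\end{definition}

Our version of the pseudoloop lemma reads as follows.

\begin{lemma}\label{lem:loop}
Let $R$ be an invariant graph on $A^k$ which has a triangle and no pseudoloop. Then $R$ has a triangle $K$ such that every polymorphism of $\relstr{A}$ has a coordinate visible on $K$.
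\end{lemma}

\begin{proof}
\textit{Step 0: A minimal graph.} Passing to a subgraph, we assume that $R$ is inclusion-minimal among the invariant graphs with a triangle. Let $V:=N(A^k)$. This set is invariant, and hence a finite union of orbits. The edges lying in triangles form an invariant graph, and so does $R\cap U^2$ for each invariant set $U$. By minimality, every edge lies in a triangle, and
\begin{equation}\label{eq:min}
\text{every invariant subset of $V$ which contains a triangle equals $V$.}
\end{equation}
We shall see that any triangle of this graph will do.\medskip

\noindent\textit{Step 1: The relation $S$.} For $u,v\in V$, let $X(u,v)\subseteq V$ be the union of the orbits which meet $N(N(u)\cap N(v))$. This set is invariant, since $y$ belongs to it if and only if
\[
\exists u',v',w\;\big((u',v')\in O(u,v)\wedge R(u',w)\wedge R(v',w)\wedge R(w,y)\big).
\]
Let $S(u,v)$ mean that $X(u,v)=V$. The relation $S$ is symmetric. It is also invariant, being the conjunction, over all orbits $O\subseteq V$, of the conditions
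\[
\exists w,y\;\big(R(u,w)\wedge R(v,w)\wedge R(w,y)\wedge y\in O\big).
\]
By~\eqref{eq:min}, $S(u,v)$ holds as soon as $X(u,v)$ contains a triangle. In particular $S$ is reflexive on $V$, because $N(N(u))$ contains every triangle through $u$. Let $S^m$ denote the $m$-fold composition of $S$ with itself.\medskip

\noindent\textit{Step 2: For no $m\geq 1$ are there vertices $x\sim x'$ and $y$ with $R(x,y)$ and $S^m(x',y)$.} Take a counterexample with $m$ least, and extend the edge $(x,y)$ to a triangle $x,y,w$.

Suppose that $m=1$. Since $w\in V=X(x',y)$, some common neighbor $p$ of $x'$ and $y$ has a neighbor in $O(w)$. The invariant set $N(O(p))$ thus meets the orbits of $x$, $y$ and $w$, so it contains this triangle. By~\eqref{eq:min} it contains $p$, which gives a pseudoloop.

Suppose that $m\geq 2$, and put $l:=\lceil m/2\rceil<m$. As $S$ is reflexive and symmetric, some $p\in V$ satisfies $S^l(p,x')$ and $S^l(p,y)$. The invariant set
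\[
U:=\{q \mid S^l(p',q)\text{ for some }p'\in O(p)\}
\]
contains $y$ and $x'$, and hence also $x$. So $N(U)$ contains the triangle $x,y,w$, and by~\eqref{eq:min} it contains $p$. This means that $R(p,q)$ and $S^l(p',q)$ for some $q$ and some $p'\sim p$, contrary to the choice of $m$.\medskip

\noindent\textit{Step 3: Invisible coordinates can be changed along $S$.} Fix a triangle $K$ and an $n$-ary polymorphism $f$. Call two tuples in $K^n$ adjacent if they differ in every coordinate; $f$ sends adjacent tuples to adjacent vertices. Suppose that $i$ is not visible on $K$, and choose $\tuple{z},\tuple{z}'\in K^n$ with $f(\tuple{z})\sim f(\tuple{z}')$ and $z_i\neq z'_i$. We claim that
\begin{equation}\label{eq:change}
S^2(f(\tuple{u}),f(\tuple{v}))\quad\text{whenever $\tuple{u},\tuple{v}\in K^n$ agree outside the coordinate $i$.}
\end{equation}

Assume first that $u_i,v_i\in K\setminus\{z_i\}$, and write $X:=X(f(\tuple{u}),f(\tuple{v}))$. Every $\tuple{y}\in K^n$ with $y_i\neq z_i$ satisfies $f(\tuple{y})\in X$. Indeed, we obtain a tuple $\tuple{w}$ adjacent to $\tuple{u}$, $\tuple{v}$ and $\tuple{y}$ by taking $w_i:=z_i$ and $w_j\in K\setminus\{u_j,y_j\}$ for $j\neq i$. Now extend $\tuple{z}$ to a triangle $\tuple{z},\tuple{p},\tuple{q}$ in $K^n$. None of $\tuple{z}',\tuple{p},\tuple{q}$ has $z_i$ as its $i$-th entry, so $X$ contains $f(\tuple{z}')$, $f(\tuple{p})$ and $f(\tuple{q})$. Being a union of orbits, $X$ then contains the triangle $f(\tuple{z}),f(\tuple{p}),f(\tuple{q})$. Hence $S(f(\tuple{u}),f(\tuple{v}))$.

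By symmetry, the same holds if $u_i,v_i\in K\setminus\{z'_i\}$. The two sets $K\setminus\{z_i\}$ and $K\setminus\{z'_i\}$ intersect and cover $K$, and~\eqref{eq:change} follows.\medskip

\noindent\textit{Step 4: Conclusion.} Suppose that no coordinate of $f$ is visible on $K$, and let $a,b\in K$ be distinct. Changing one coordinate at a time, we see from~\eqref{eq:change} that $f(a,\ldots,a)$ and $f(b,\ldots,b)$ are related by $S^{2n}$. They are also adjacent, which contradicts Step~2.
\end{proof}

\section{Proof of the main result}\label{sect:main}

We first turn visible coordinates into a clone homomorphism.

\begin{lemma}\label{lem:hom}
Let $K\subseteq A^k$ be finite with $|K|\geq 2$, and let $\clone{D}$ be the stabilizer of all entries of the tuples in $K$. If every $f\in\clone{D}$ has a coordinate visible on $K$, then $\clone{D}$ has a continuous clone homomorphism to $\trivclone$.
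\end{lemma}

\begin{proof}
A \emph{coloring} is a map $h\colon A^k\to K$ which is constant on orbits. There are finitely many colorings. Say that $h$ \emph{decodes} an $n$-ary $f\in\clone{D}$ if there is an $i$ with $h(f(\tuple{z}))=z_i$ for all $\tuple{z}\in K^n$. This $i$ is then unique. By assumption, each $f\in\clone{D}$ is decoded by some coloring.

We claim that a single coloring decodes all of $\clone{D}$. For $f,g\in\clone{D}$, define $f*g\in\clone{D}$ by
\[
(f*g)(\tuple{x}^1,\ldots,\tuple{x}^n):=f(g(\tuple{x}^1),\ldots,g(\tuple{x}^n)),
\]
where the $\tuple{x}^j$ are disjoint blocks of variables. Suppose that $h$ decodes $f*g$. Making each block constant shows that $h$ decodes $f$, since $g(a,\ldots,a)=a$ for $a\in K$. Making all blocks equal shows that $h$ decodes $g$, since $f(g(\tuple{z}),\ldots,g(\tuple{z}))\sim g(\tuple{z})$ by~\eqref{eq:core}. So if each coloring $h$ failed to decode some $f_h$, then no coloring would decode the iterated $*$-product of all the $f_h$. This proves the claim.

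Fix $h$ decoding all of $\clone{D}$. Let $\xi(f)\in\trivclone$ be the projection, of the same arity as $f$, to the coordinate $i$ with $h(f(\tuple{z}))=z_i$. The map $\xi$ is continuous, since $\xi(f)$ depends only on the action of $f$ on the finite set $K$. It preserves projections, since $h$ decodes the identity operation and so fixes $K$ pointwise.

It remains to treat composition. Let $B$ be the set of all values $g(\tuple{z})$, where $g\in\clone{D}$ and $\tuple{z}$ is a tuple over $K$. It suffices to show that if $f\in\clone{D}$ is $n$-ary and $\xi(f)$ is the $i$-th projection, then
\begin{equation}\label{eq:hom}
h(f(p_1,\ldots,p_n))=h(p_i)\qquad\text{for all }p_1,\ldots,p_n\in B;
\end{equation}
for then, taking $p_j=g_j(\tuple{z})$, we get $\xi(f(g_1,\ldots,g_n))=\xi(g_i)$.

Fix $a\in K$ and write $p_j=g_j(\tuple{z}^j)$. The operation $f(g_1(\tuple{x}^1),\ldots,g_n(\tuple{x}^n))$, with disjoint blocks of variables, is decoded by $h$. Making each block constant shows that the decoded coordinate lies in the $i$-th block. Hence we may replace every $\tuple{z}^j$ with $j\neq i$ by $(a,\ldots,a)$ without changing the color of the value:
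\[
h(f(p_1,\ldots,p_n))=h(f(a,\ldots,a,p_i,a,\ldots,a)).
\]
This holds for all $(p_1,\ldots,p_n)\in B^n$, and the right-hand side depends only on $p_i$. So the left-hand side equals $h(f(p_i,\ldots,p_i))$, which is $h(p_i)$ by~\eqref{eq:core}.
\end{proof}

Next comes the standard passage from local to global identities. Say that a $6$-ary polymorphism $s$ is \emph{pseudo-Siggers on $F\subseteq A$} if some $\delta\in\Aut(\relstr{A})$ satisfies
\[
\delta s(x,y,x,z,y,z)=s(y,x,z,x,z,y)\qquad\text{for all }x,y,z\in F.
\]

\begin{lemma}\label{lem:localglobal}
If for every finite $F\subseteq A$ some polymorphism is pseudo-Siggers on $F$, then $\relstr{A}$ has a pseudo-Siggers polymorphism.
\end{lemma}

\begin{proof}
For any maps $u_0,u_1,\ldots$ from a countable set $Y$ to $A$, there are $n_0<n_1<\cdots$ and $\gamma_j\in\Aut(\relstr{A})$ such that the maps $\gamma_ju_{n_j}$ converge pointwise. To see this, write $Y$ as an increasing union of finite sets $Y_j$. By $\omega$-categoricity there are infinite sets of indices $I_0\supseteq I_1\supseteq\cdots$ such that the tuples $u_n|_{Y_j}$ with $n\in I_j$ lie in one orbit. Pick increasing $n_j\in I_j$, and choose the $\gamma_j$ recursively so that $\gamma_{j+1}u_{n_{j+1}}$ agrees with $\gamma_ju_{n_j}$ on $Y_j$.

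Now write $A$ as an increasing union of finite sets $F_n$, and let $s_n$ be pseudo-Siggers on $F_n$. Then so is $\gamma s_n$ for each automorphism $\gamma$. Applying the above to the $s_n$, we obtain as a limit a polymorphism $s$ which is pseudo-Siggers on every $F_n$, witnessed by $\delta_n$, say. Apply it once more to the pairs $(\delta_n,\mathrm{id})$, viewed as maps on two disjoint copies of $A$. We obtain endomorphisms $\alpha=\lim\gamma_j\delta_{n_j}$ and $\beta=\lim\gamma_j$, and these satisfy $\alpha s(x,y,x,z,y,z)\approx\beta s(y,x,z,x,z,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). By Lemmas~\ref{lem:loop} and~\ref{lem:hom}, every invariant graph with a triangle has a pseudoloop. Given a finite nonempty $F\subseteq A$, choose $a,b,c\in A^k$, where $k=|F|^3$, such that the triples $(a_j,b_j,c_j)$ list $F^3$. Let
\[
R:=\big\{\big(s(a,b,a,c,b,c),\,s(b,a,c,a,c,b)\big)\;\big|\; s\in\Pol(\relstr{A})\text{ is $6$-ary}\big\}.
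\]
This is the least invariant relation containing $(a,b)$, $(b,a)$, $(a,c)$, $(c,a)$, $(b,c)$ and $(c,b)$. It is therefore an invariant graph with a triangle. A pseudoloop of $R$ provides an $s$ which is pseudo-Siggers on $F$, and Lemma~\ref{lem:localglobal} gives (iii).

Assume (iii), and let $c=(c_1,\ldots,c_n)$ be any tuple over $A$. By~\eqref{eq:core}, there are automorphisms $\epsilon,\theta$ with
\[
\epsilon(c)=s(c,\ldots,c)\qquad\text{and}\qquad\theta(c)=\alpha s(c,\ldots,c)=\beta s(c,\ldots,c).
\]
The operations $\epsilon^{-1}s$, $\theta^{-1}\alpha\epsilon$ and $\theta^{-1}\beta\epsilon$ lie in $\Pol(\relstr{A},c_1,\ldots,c_n)$ and satisfy the identity in (iii) in place of $s$, $\alpha$ and $\beta$. Projections cannot satisfy it, because $(x,y,x,z,y,z)$ and $(y,x,z,x,z,y)$ differ in every position. Clone homomorphisms preserve identities, so (ii) holds.

Finally, (i) is a special case of (ii).
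\end{proof}

\section{Discussion}\label{sect:disc}

The coloring found in Lemma~\ref{lem:hom} is itself a pp-interpretation. This recovers the pseudoloop lemma in its original form~\cite[Lemma~3.2]{BP16}, with three parameters and in dimension one. Here we use one outside result: in an $\omega$-categorical structure, every relation preserved by all polymorphisms is pp-definable~\cite{BN06}.

\begin{corollary}
Let $\clone{G}$ be a permutation group on a countable set $A$ with finitely many orbits on each $A^k$. Let $R$ be a graph on $A$, preserved by $\clone{G}$, which has a triangle and no edge inside an orbit of $\clone{G}$. Then $R$ together with the orbits of $\clone{G}$ on tuples pp-interprets $\relstr{K}_3$ in dimension one with three parameters.
\end{corollary}

\begin{proof}
The structure $\relstr{A}$ formed by $R$ and these orbits is an $\omega$-categorical core, and $\Aut(\relstr{A})$ has the same orbits as $\clone{G}$. Take $K$ from Lemma~\ref{lem:loop}, and $\clone{D}$, $h$, $B$ from Lemma~\ref{lem:hom} and its proof. The clone $\clone{D}$ preserves $B$. By~\eqref{eq:hom}, it also preserves the preimage of every relation on $K$ under the surjection $h|_B\colon B\to K$. Since $\clone{D}$ is the polymorphism clone of the $\omega$-categorical expansion of $\relstr{A}$ by the three elements of $K$, the set $B$ and the preimages of $=$ and $\neq$ are pp-definable with these parameters.
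\end{proof}

The proof also shows that local Taylor identities, even modulo automorphisms and of varying arity, suffice for (iii); compare~\cite{GJP19}. Call an $n$-ary polymorphism $t$ \emph{pseudo-Taylor on $F$} if for each $i\leq n$ there are tuples of variables $\tuple{u},\tuple{v}\in\{x,y\}^n$ with $u_i\neq v_i$ and an automorphism $\delta$ such that $\delta t(\tuple{u})=t(\tuple{v})$ for all values of $x,y$ in $F$. Such a $t$ has no coordinate visible on a triangle with entries in $F$. So if every finite $F$ admits such a $t$, then Lemma~\ref{lem:loop} gives a pseudoloop in every invariant graph with a triangle, and (iii) follows as above.

Step~3 relies on the fact that any two vertices of a triangle have a common neighbor in it. The argument therefore does not, as it stands, yield the pseudoloop lemma for all non-bipartite graphs from~\cite{BBKMP}, which Theorem~\ref{thm:main} does not require. It would be interesting to know whether visible coordinates can be found there too, or for the smooth digraphs studied in~\cite{BKNP25}.

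\end{document}
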